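\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{prob}{Problem}
\newtheorem{conjecture}{Conjecture}
\newcommand{\covectors}{\mathcal{L}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Cen}{\operatorname{Cen}}

\begin{document}

\centerline{\Large\bf Coxeter groups as COMs:}
\centerline{\Large\bf midpoints and contractible Rips complexes}

\bigskip\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\footnotesize {\bf Abstract.} The Rips complexes of a Coxeter group in its standard word metric are known to be contractible at all large scales when the group is hyperbolic or affine. We prove this for every finitely generated Coxeter group, and we show that these complexes classify proper actions. Contractibility follows for all right-angled Artin groups as well. We regard the group as the tope set of a complex of oriented matroids (COM), namely the reflection arrangement restricted to the open Tits cone. Strong elimination shows that, up to a bounded error, a pairwise consistent choice of halfspaces can fail to be a tope only because of an affine subsystem. This lets us average topes inside a lopsided set and then return to the group. As a result, the word metric has midpoints that satisfy Jensen's inequality up to an additive constant.}

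\tableofcontents

\section{Introduction}

\subsection{Avant-propos}
The \emph{Rips complex} $P_t(G)$ of a group $G$ with a word metric has as simplices the non-empty subsets of diameter at most $t$. Rips proved that $P_t(G)$ is contractible for large $t$ when $G$ is hyperbolic~\cite{Gr}. Meintrup and Schick~\cite{MS} added that it is then a classifying space for proper actions. Beyond hyperbolic groups the problem is delicate, because one cannot replace the metric by a quasi-isometric one. Its study for standard word metrics was taken up by Zaremsky~\cite{Za1}. Even the case of $\mathbb Z^n$ was open until the work of Virk~\cite{Vi}, which was then simplified and improved in~\cite{Za2}. Very recently, Decker and Zaremsky~\cite{DZ} proved contractibility at all large scales for affine Coxeter groups with their standard generators. A general Coxeter group combines flats with negative curvature, and for such groups the problem has, to our knowledge, remained open. We settle it.

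\begin{theorem}\label{main}
Let $(W,S)$ be a Coxeter system with $S$ finite, and give $W$ the word metric of $S$. There is $t_0$ such that $P_t(W)$ is contractible for all $t\ge t_0$. Moreover, for $t\ge t_0$ the fixed point set in $P_t(W)$ of every finite subgroup is contractible, so that $P_t(W)$ is a cocompact classifying space for proper actions of $W$.
\end{theorem}

Our starting point is the idea of Bandelt, Chepoi, and Knauer~\cite{BCK} that a hyperplane arrangement restricted to an open convex set still obeys face symmetry and strong elimination. Sign systems with these two properties, called COMs, include oriented matroids and lopsided sets. The word metric of $W$ is the distance between topes of such a COM. Averaging is easy in a suitable lopsided set containing the relevant topes, and the COM axioms control the way back.

\subsection{Midpoints: motivating examples}
Given $x,y\in W$, we look for an element $m$ whose distance to any $z$ is, up to a constant, at most the average of $d(z,x)$ and $d(z,y)$. Two natural attempts fail.

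The first is to halve the CAT(0) geodesic of the Davis complex. In $(D_\infty\times D_\infty)*D_\infty$, let $x=1$ and $y=ab$, where $a$ is a diagonal element of length $2n$ in the first free factor and $b$ has length $2n$ in the second. Testing with $z=x$ and $z=y$ shows that $m$ must be close to $a$. But the CAT(0) midpoint misses $a$ by a distance proportional to $n$.

The second is to order the walls between $x$ and $y$ by nesting and to take a suitable order ideal containing half of them. In the affine group $\widetilde A_2$ these walls form three mutually crossing chains, so an ideal is an arbitrary triple of heights. The triples coming from group elements satisfy a linear relation up to a bounded error. Thus most ideals are far from the group.

We will see that affine subsystems are the only obstacle to the second attempt, and that a straight segment in the Tits cone repairs all of them simultaneously.

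\subsection{Properties of the word metric}
The proof establishes three properties in turn. All constants depend only on $(W,S)$.

\medskip\noindent
{\sf (Rounding)}\quad A pairwise consistent choice of halfspaces which is close to a tope on every affine subsystem is close to a tope (Theorem~\ref{rounding}).

\medskip\noindent
{\sf (Midpoint)}\quad For all $x,y\in W$ there is $m\in W$ with $d(z,m)\le\frac12(d(z,x)+d(z,y))+C_0$ for all $z\in W$ (Theorem~\ref{midpoint}).

\medskip\noindent
{\sf (Center)}\quad Every set of diameter at most $t$ lies in a ball of radius $(1-\theta)t+C_1$, where $\theta>0$, whose center is within $C_1$ of every ball containing the set (Proposition~\ref{center}).

\medskip
Consistent choices of halfspaces are the vertices of the cube complex of Niblo and Reeves~\cite{NR}. Caprace~\cite{Ca} showed that this complex is cocompact when there is no irreducible affine parabolic subgroup of rank at least three, and (Rounding) is a relative version of his theorem. For CAT(0) cube complexes, (Midpoint) is a discrete counterpart of the convex $\ell^1$-bicombing of Haettel, Hoda, and Petyt~\cite{HHP}. The use of Jung-type estimates such as (Center) for Rips complexes is due to Virk and Zaremsky~\cite{Vi,Za1,Za2}.

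\subsection{Structure of the paper}
Section~\ref{sec:axioms} describes the COM of a Coxeter system. Section~\ref{sec:affine} treats affine subsystems and grids of walls. In Section~\ref{sec:rounding} we analyze circuits by strong elimination and prove (Rounding). Sections~\ref{sec:mid} and~\ref{sec:centers} establish (Midpoint) and (Center). Theorem~\ref{main} is proved in Section~\ref{sec:rips}, and Section~\ref{sec:end} contains final remarks.

\section{Basic axioms}\label{sec:axioms}

For the standard facts in this section see~\cite{BB,Da,Hu}. Let $V$ be the real vector space with basis $(\alpha_s)_{s\in S}$ and bilinear form $\ip{\alpha_s}{\alpha_{s'}}=-\cos(\pi/m_{ss'})$. Let $\Phi=W\{\alpha_s:s\in S\}$ be the set of roots, regarded as linear functions on $V^*$. Let $U\subseteq V^*$ be the interior of the Tits cone. It is open and convex, and its points have finite stabilizers.

The \emph{wall} of $\pm\alpha$ is $U\cap\ker\alpha$. The walls form a locally finite arrangement in $U$, and $W$ permutes its regions simply transitively. We identify $W$ with the set of regions in the usual way. Then $d(x,y)$ is the number of walls separating $x$ from $y$.

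Each point of $U$ has a sign vector $X$, with one entry $X_\alpha\in\{+,-,0\}$ for each root. Let $\covectors$ be the set of these \emph{covectors}. Those without zeros, the \emph{topes}, are the elements of $W$. The composition $X\circ Y$ has entry $X_\alpha$ if $X_\alpha\ne0$ and $Y_\alpha$ otherwise. By local finiteness, the verification for realizable COMs in~\cite[Section 1.3]{BCK} applies and gives the COM axioms:

\begin{itemize}
\item[{\bf (FS)}] if $X,Y\in\covectors$, then $X\circ -Y\in\covectors$, and consequently $X\circ Y\in\covectors$;
\item[{\bf (SE)}] if $X,Y\in\covectors$ have opposite non-zero signs at $\alpha$, then some $Z\in\covectors$ vanishes at $\alpha$ and agrees with $X\circ Y$ wherever $X$ and $Y$ do not have opposite non-zero signs.
\end{itemize}

The \emph{halfspace} $H_\alpha$ is the set of topes positive at $\alpha$. By composition, some halfspaces share a tope whenever their roots are all positive at one point of $U$. Helly's theorem therefore shows that finitely many halfspaces share a tope if any $|S|+1$ of them do.

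Two walls \emph{cross} if all four intersections $H_{\pm\alpha}\cap H_{\pm\beta}$ are non-empty. A \emph{chain} is a set of roots with pairwise nested halfspaces. We will use three further facts.

\begin{itemize}
\item[{\bf (R1)}] For $\alpha\ne\pm\beta$ the following are equivalent: the walls cross; they meet in $U$; their reflections generate a finite group; $|\ip\alpha\beta|<1$. If $H_\beta\subseteq H_\alpha$, then $\ip\alpha\beta\ge1$.
\item[{\bf (R2)}] The set $\Lambda=[-1,1]\cap\{\ip\alpha\beta:\alpha,\beta\in\Phi\}$ is finite.
\item[{\bf (R3)}] The walls can be colored with a finite number $k$ of colors so that walls of the same color do not cross.
\end{itemize}

For (R1) and (R2) see Brink and Howlett~\cite{BH} and~\cite[Chapter 4]{BB}. Fact (R3) is from~\cite{DrJa}: color the walls by their orbits under a torsion-free normal subgroup $\Gamma$ of finite index. If two walls of one orbit crossed, the product of their reflections would be a non-trivial torsion element of $\Gamma$.

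\section{Affine subsystems and grids}\label{sec:affine}

For $J\subseteq S$, let $\Phi_J$ be the set of roots in the span of the $\alpha_s$, $s\in J$. Let $J^\perp$ be the set of generators outside $J$ commuting with all of $J$. An \emph{affine subsystem} is a set $\Psi=w\Phi_J$ where $J$ is of irreducible affine type, including $\widetilde A_1$.

The form is positive semidefinite on the span of $\Psi$. Its radical there is spanned by a vector $\delta_\Psi$ that is positive on $U$. Restricting a point $p\in U$ to this span and dividing by $p(\delta_\Psi)$ defines a projective map from $U$ to a Euclidean space $\mathbb E_\Psi$. This map takes segments to segments, and the walls of $\Psi$ are the preimages of the hyperplanes of an affine reflection arrangement.

Thus the walls of $\Psi$ fall into finitely many \emph{parallel classes}, each equally spaced in $\mathbb E_\Psi$. The roots of one class are $\pm(\alpha+n\delta)$, $n\in\mathbb Z$, with $\delta$ a non-zero multiple of $\delta_\Psi$. Note that two distinct roots of $\Psi$ with nested halfspaces have product $1$, and their difference spans the radical.

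The next lemma collects facts that are essentially known~\cite{Ca,Kr}. We include the proof.

\begin{lemma}\label{affine}
There is a constant $c_0\ge1$ such that every affine subsystem $\Psi$ has at most $c_0$ parallel classes and the following hold.
\begin{itemize}
\item[(a)] Any two distinct roots with product $1$ lie in an affine subsystem.
\item[(b)] A root orthogonal to $\delta_\Psi$ belongs to $\Psi$ or is orthogonal to $\Psi$.
\item[(c)] The wall of a root not orthogonal to $\delta_\Psi$ crosses at most $c_0$ walls of $\Psi$.
\item[(d)] If $H_{\alpha'}\subseteq H_\gamma\subseteq H_\alpha$ and $\alpha,\alpha'\in\Psi$, then $\gamma\in\Psi$.
\item[(e)] Another affine subsystem contains at most one wall from each parallel class of $\Psi$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\kappa\in(0,1]$ be a lower bound for the gaps between elements of $\Lambda$. Suppose that $\alpha\ne\beta$ and $\ip\alpha\beta=1$, and put $\delta=\alpha-\beta$. Then $\ip\delta\delta=\ip\alpha\delta=0$, and repeated reflection shows that all $\alpha+n\delta$ are roots. For every root $\gamma$ we have
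\begin{equation}\label{gap}
\ip\gamma\delta=0\quad\text{or}\quad|\ip\gamma\delta|\ge\kappa .
\end{equation}
Indeed, if $0<|\ip\gamma\delta|\le1$, then two consecutive terms of the progression $\ip\gamma{\alpha+n\delta}$ lie in $\Lambda$. By (R1) and~\eqref{gap}, a wall as in (c) crosses at most $2/\kappa+1$ walls of each class. There are only finitely many sets $J$, so this gives $c_0$ and proves (c).

For (a), observe that $\delta$ has no zero in $U$, since the walls of $\alpha+n\delta$ would accumulate there. We may thus assume that $\delta>0$ on $U$. Then every $w\delta$ has non-negative coordinates. If $\ip\delta{\alpha_s}>0$, applying $s$ lowers the coordinate sum by at least $2\kappa$. Hence, after applying an element of $W$, we have $\ip\delta{\alpha_s}\le0$ for all $s$.

Let $J$ be the support of $\delta$. Since $\ip\delta\delta=0$, we have $\ip\delta{\alpha_s}=0$ exactly for $s\in J\cup J^\perp$. The coordinates of a root all have one sign, so
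\begin{equation}\label{perp}
\{\gamma\in\Phi:\ip\gamma\delta=0\}=\Phi_{J\cup J^\perp}=\Phi_J\cup\Phi_{J^\perp}.
\end{equation}
For large $n$ the support of the root $\alpha+n\delta$ contains $J$, is contained in $J\cup J^\perp$, and is connected in the Coxeter diagram. So it equals $J$. Thus $J$ is connected and $\alpha,\beta\in\Phi_J$. A connected diagram whose Gram matrix has a strictly positive vector in its kernel is affine~\cite{Hu}. This proves (a).

For the remaining assertions we may assume $\Psi=\Phi_J$. Then~\eqref{perp} holds for $\delta=\delta_\Psi$ by the same argument, which gives (b). It also shows that $\Psi$ consists of those roots $\gamma$ for which $\gamma+\lambda\delta_\Psi$ is a root for some $\lambda\ne0$. So $\Psi$ is determined by its radical, and (e) follows.

Finally, the topes of the standard parabolic subgroup $W_J$ lie on both sides of each wall of $\Psi$, and on one side of any other wall. If $\gamma\notin\Psi$ in (d), then $H_\gamma$ meets $W_J$ and therefore contains it. This gives $W_J\subseteq H_\alpha$, which is false.
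\end{proof}

The following is a variant of the grid lemmas of Caprace~\cite{Ca} and Caprace and Marquis~\cite{CM}.

\begin{lemma}\label{grid}
There is a constant $L_0\ge1$ with the following property. Let $A$ and $B$ be finite chains with more than $L_0$ roots each. If $\ip\alpha\beta=c$ for all $\alpha\in A$ and $\beta\in B$, where $0<|c|<1$, then $A\cup B$ lies in an affine subsystem.
\end{lemma}

\begin{proof}
Replacing $B$ by $-B$ if necessary, assume $c>0$. Take $\alpha,\alpha'\in A$ and $\beta,\beta'\in B$ with $H_{\alpha'}\subsetneq H_\alpha$ and $H_{\beta'}\subsetneq H_\beta$. Then $\alpha$ is positive on the wall of $\alpha'$, and $\beta$ is positive on the wall of $\beta'$. By (R1) there are points $p,q,r\in U$ with
$$\alpha'(p)=\beta(p)=0,\qquad \alpha(q)=\beta'(q)=0,\qquad \alpha'(r)=\beta'(r)=0.$$
The root $\omega=\alpha-2c\beta$ is positive at $p$ and negative at $q$. Hence its wall meets $[p,r]$ or $[r,q]$, and so it meets the wall of $\alpha'$ or that of $\beta'$. Therefore one of the numbers
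$$\ip\omega{\alpha'}=\ip\alpha{\alpha'}-2c^2,\qquad \ip\omega{\beta'}=c-2c\ip\beta{\beta'}$$
lies in $\Lambda$. Since $c\in\Lambda$, there is a finite set $\Lambda'\ni1$, depending only on $(W,S)$, which contains $\ip\alpha{\alpha'}$ or $\ip\beta{\beta'}$.

The two pairs were chosen independently. So $\Lambda'$ contains all products within $A$ or all products within $B$, say the former. A row of the Gram matrix of $A$ is determined by its entries at a basis of the span of $A$ chosen from $A$. Hence there are at most $L_0:=|\Lambda'|^{|S|}$ different rows. Two rows coincide, and thus $\ip\alpha{\alpha'}=1$ for some distinct $\alpha,\alpha'\in A$.

Let $\Psi$ be an affine subsystem containing these two roots. Each root of $B$ is orthogonal to $\alpha-\alpha'$ but not to $\alpha$, so $B\subseteq\Psi$ by Lemma~\ref{affine}(b). The difference of two roots of $B$ then spans the radical of $\Psi$, and the same argument gives $A\subseteq\Psi$.
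\end{proof}

\section{Circuits and rounding}\label{sec:rounding}

We call $\alpha_1,\dots,\alpha_q$ a \emph{circuit} if their halfspaces have no common tope but any $q-1$ of them do.

\begin{lemma}\label{circuit}
Let $\alpha_1,\dots,\alpha_q$ be a circuit with $q\ge3$. Then any $q-1$ of its walls meet in $U$. The circuit cannot be partitioned into two non-empty mutually orthogonal parts.
\end{lemma}

\begin{proof}
We restrict covectors to the $q$ roots. No covector is positive at all of them. For each $l$ there is a tope $T^l$ which is negative at $l$ only.

We claim that for $|A|\le q-2$ and $l\notin A$ there is a covector $X^{A,l}$ which is zero on $A$, negative at $l$, and positive elsewhere. For $A=\varnothing$ take $T^l$. Suppose the claim holds for $A$, and let $i,l\notin A$ be distinct. Applying (SE) at $i$ to $X^{A,l}$ and $X^{A,i}$ gives a covector $Z$ which is zero on $A\cup\{i\}$ and positive outside $A\cup\{i,l\}$. If $|A|<q-2$, choose $l'\notin A\cup\{i,l\}$. Since $Z\circ T^{l'}$ is not everywhere positive, $Z$ must be negative at $l$. This proves the claim by induction. If $|A|=q-2$, then $Z$ vanishes on the arbitrary $(q-1)$-set $A\cup\{i\}$, which proves the first assertion.

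Suppose that $Q_1,Q_2$ is a partition into non-empty orthogonal parts. The reflections of $Q_1$ fix a common point of $U$, so they generate a finite group. This group fixes the roots of $Q_2$. Average over it a point of $U$ at which $Q_2$ is positive. We obtain a covector which is zero on $Q_1$ and positive on $Q_2$. Its composition with $T^l$, for $l\in Q_2$, is everywhere positive, a contradiction.
\end{proof}

An \emph{orientation} is a set $\xi$ containing exactly one of $\pm\alpha$ for each wall. A tope $w$ is identified with the orientation $\{\alpha:w\in H_\alpha\}$. The distance between two orientations is the number of walls on which they disagree. We call $\xi$ \emph{consistent} if $H_\alpha\cap H_\beta\ne\varnothing$ for all $\alpha,\beta\in\xi$.

\begin{theorem}\label{rounding}
For every $c$ there is $C$ with the following property. Let $\xi$ be a consistent orientation at finite distance from a tope. Suppose that for each affine subsystem $\Psi$ some tope agrees with $\xi$ on all but at most $c$ walls of $\Psi$. Then $d(\xi,w)\le C$ for some tope $w$.
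\end{theorem}

\begin{proof}
Fix an integer $L>|\Lambda|^{|S|}\max(L_0,c)$ and put $N=|S|L$. Call $\alpha\in\xi$ \emph{deep} if there are $\alpha_0,\dots,\alpha_N=\alpha$ in $\xi$ with $H_{\alpha_0}\subsetneq\dots\subsetneq H_{\alpha_N}$.

\medskip
{\bf Step 1.} \emph{The halfspaces of finitely many deep roots share a tope.}

\medskip
Otherwise, by Helly's theorem, at most $|S|+1$ of them have no common tope. Let $\alpha_{i,0},\dots,\alpha_{i,N}$ be chains witnessing that they are deep. For each level $j$, let $q_j$ be the least size of an index set $Q$ with $\bigcap_{i\in Q}H_{\alpha_{i,j}}=\varnothing$. The sequence $q_j$ is non-decreasing, and $3\le q_j\le|S|+1$ by consistency. So it has a constant value $q$ on some $L$ consecutive levels.

Choose $Q$ of size $q$ with empty intersection at the highest of these levels. For $i\in Q$, let $A_i$ consist of the roots $\alpha_{i,j}$ at these $L$ levels. Comparison with the highest and the lowest level shows that every choice of one root from each $A_i$ is a circuit. By Lemma~\ref{circuit} and (R1), roots from different $A_i$ have products in $\Lambda\cap(-1,1)$.

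For $\alpha\in A_i$, the function $\ip\alpha\cdot$ on the union of the other chains is determined by at most $|S|$ of its values. By the pigeonhole principle, it is the same for all $\alpha$ in a subchain $A_i'$ with more than $\max(L_0,c)$ roots. Thus for $i\ne i'$ the product has a constant value $c_{ii'}$ on $A'_i\times A'_{i'}$.

By Lemma~\ref{circuit}, the graph on $Q$ whose edges are the pairs with $c_{ii'}\ne0$ is connected. By Lemma~\ref{grid}, the two subchains of each edge lie in a common affine subsystem. By Lemma~\ref{affine}(e), each subchain lies in at most one. Hence a single affine subsystem $\Psi$ contains all $A'_i$. The tope provided for $\Psi$ by the hypothesis lies in the halfspace of some root of each $A'_i$. These roots form a circuit, which is a contradiction.

\medskip
{\bf Step 2.} \emph{Some tope is within distance $kN$ of $\xi$.}

\medskip
Let $w$ be any tope, and consider two roots of $\xi$ of the same color at which $w$ is negative. Their halfspaces intersect, so do the complements, and the walls do not cross. Hence the halfspaces are nested. In a chain contained in $\xi$, at most $N$ roots are not deep. Therefore $w$ disagrees with at most $kN$ non-deep roots of $\xi$.

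Fix a tope $o$ at finite distance from $\xi$ and put $R=d(o,\xi)+kN+1$. Let $F$ be the finite set of deep roots whose wall separates $o$ from $\xi$, or separates $o$ from a tope at distance at most $R$. By Step 1, choose a tope $w$ positive on $F$.

Suppose that $d(o,w)\ge R$. Among the first $R$ walls crossed by a geodesic from $o$ to $w$, at least $kN+1$ separate $w$ from $\xi$. By the choice of $w$, none of their roots in $\xi$ is deep. This is impossible, so $d(o,w)<R$. Now each wall separating $w$ from $\xi$ separates $o$ from $w$ or from $\xi$. Its root in $\xi$ is therefore not deep, and $d(w,\xi)\le kN$.
\end{proof}

\section{Midpoints}\label{sec:mid}

Fix $x,y\in W$ and let $D$ be the set of roots negative at $x$ and positive at $y$. Order $D$ by setting $\alpha\le\beta$ if $H_\beta\subseteq H_\alpha$. Two distinct roots of $D$ are comparable exactly when their walls do not cross. In particular, the colors partition $D$ into at most $k$ chains.

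The order ideals of $D$ form a distributive lattice, and thus a lopsided set. It contains the trace $I(z)=\{\alpha\in D:z\in H_\alpha\}$ of every tope $z$.

For an ideal $M$, let $\xi_M$ agree with $y$ on the walls of $M$ and with $x$ elsewhere. This orientation is consistent. Indeed, two of its halfspaces both contain $x$ or both contain $y$, unless they are $H_\alpha$ and $H_{-\beta}$ with $\alpha\in M$ and $\beta\in D\setminus M$. These two intersect because $\beta\not\le\alpha$.

For subsets $M,I$ of $D$ put $g(M,I)=|M\cap I|-|I|/2$. Counting walls gives
\begin{equation}\label{count}
d(z,\xi_M)-\tfrac12\big(d(z,x)+d(z,y)\big)=|M|-\tfrac12|D|-2g(M,I(z)).
\end{equation}

\begin{lemma}\label{half}
There is an ideal $M$ with $|M|\le(|D|+k)/2$ and $g(M,I)\ge0$ for all ideals $I$.
\end{lemma}

\begin{proof}
Take the first half, rounded up, of each color chain. This set satisfies both inequalities, since an ideal meets each chain in an initial segment. While there are $\beta<\alpha$ with $\alpha\in M$ and $\beta\notin M$, replace $\alpha$ by $\beta$. This preserves $|M|$ and does not decrease $|M\cap I|$ for any ideal $I$. The process ends with an ideal.
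\end{proof}

For an affine subsystem $\Psi$ put $D_\Psi=D\cap\Psi$. An ideal $I$ \emph{splits} $\Psi$ if both $D_\Psi\cap I$ and $D_\Psi\setminus I$ have more than $3c_0$ elements.

\begin{lemma}\label{split}
Let $I$ be an ideal.
\begin{itemize}
\item[(i)] If $I$ splits $\Psi$, then replacing $I\cap D_\Psi$ by any ideal of the subposet $D_\Psi$ yields an ideal of $D$.
\item[(ii)] The affine subsystems split by $I$ are pairwise orthogonal. In particular, they are pairwise disjoint and there are at most $|S|$ of them.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $I$ splits $\Psi$, and let $\gamma\in D\setminus\Psi$. If $\gamma$ is orthogonal to $\Psi$, it is incomparable with all of $D_\Psi$. Otherwise Lemma~\ref{affine}(b)--(d) leaves two cases. Either $\gamma$ is \emph{early}: it lies below all but at most $c_0$ elements of $D_\Psi$, and above none. Or $\gamma$ is \emph{late}: it lies above all but at most $c_0$ of them, and below none. Since $I$ splits $\Psi$, it contains every early root and no late one. This implies (i).

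Suppose that $I$ also splits $\Psi'\ne\Psi$. If $\Psi'$ contained both an early and a late root, then, by Lemma~\ref{affine}(e), some root of $D_\Psi\setminus\Psi'$ would lie between them. This contradicts Lemma~\ref{affine}(d) for $\Psi'$. Hence one of the sets $D_{\Psi'}\cap I$ and $D_{\Psi'}\setminus I$ contains neither early nor late roots. At most $c_0$ of its elements belong to $\Psi$, so more than $2c_0$ are orthogonal to $\Psi$. Two of these are in the same parallel class of $\Psi'$, whence $\delta_{\Psi'}$ is orthogonal to $\Psi$.

By Lemma~\ref{affine}(b), each root of $\Psi$ lies in $\Psi'$ or is orthogonal to $\Psi'$. Since $\Psi$ is irreducible and not contained in $\Psi'$, it is orthogonal to $\Psi'$. Finally, pairwise orthogonal roots are linearly independent, which gives the bound $|S|$.
\end{proof}

\begin{theorem}\label{midpoint}
There is a constant $C_0$ such that for all $x,y\in W$ some $m\in W$ satisfies
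$$d(z,m)\le\tfrac12\big(d(z,x)+d(z,y)\big)+C_0\qquad\text{for all }z\in W.$$
\end{theorem}

\begin{proof}
Take $M$ from Lemma~\ref{half}. Join the regions $x$ and $y$ by a straight segment in $U$ which crosses the walls of $D$ one at a time. The crossing order is a linear extension of $D$. For each $\Psi$ split by $M$, replace $M\cap D_\Psi$ by the first $|M\cap D_\Psi|$ elements of $D_\Psi$ in this order. By Lemma~\ref{split}, the result is an ideal $M'$ with $|M'|=|M|$. We claim that
\begin{equation}\label{almost}
g(M',I)\ge-4c_0|S|\qquad\text{for every ideal }I.
\end{equation}

Write $g_\Psi(M,I)=g(M\cap\Psi,I\cap\Psi)$, and let $\Psi$ be split by $M$. If $I$ does not split $\Psi$, then $I\cap D_\Psi$ differs from $\varnothing$ or from $D_\Psi$ in at most $3c_0$ elements. Since $M$ and $M'$ have equally many elements in $\Psi$, we get
\begin{equation}\label{unsplit}
g_\Psi(M',I)\ge g_\Psi(M,I)-3c_0 .
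\end{equation}

To handle the case where $I$ splits $\Psi$, project the segment to $\mathbb E_\Psi$. Let $\lambda\in[0,1]$ be the fraction of its Euclidean length traversed at a moment when exactly the walls of $M'\cap D_\Psi$ have been crossed. Consider a parallel class with $\ell$ walls in $D$. The ideals $M'$ and $I$ meet it in initial segments, of sizes $\mu$ and $\nu$, say. The walls are equally spaced, so $|\mu-\lambda\ell|\le2$. The class contributes to $g_\Psi(M',I)$ the amount
$$\min(\mu,\nu)-\nu/2\ \ge\ \min(0,\mu-\ell/2)\ \ge\ \min(0,\lambda-\tfrac12)\,\ell-2 .$$
On the other hand, $g_\Psi(M,D_\Psi)=g_\Psi(M',D_\Psi)\le(\lambda-\frac12)|D_\Psi|+2c_0$. Summing over the at most $c_0$ classes, we obtain
\begin{equation}\label{both}
g_\Psi(M',I)\ge\min\big(g_\Psi(M,\varnothing),\,g_\Psi(M,D_\Psi)\big)-4c_0 .
\end{equation}

Now, for each $\Psi$ split by both $M$ and $I$, replace $I\cap D_\Psi$ by whichever of $\varnothing$ and $D_\Psi$ attains the minimum in~\eqref{both}. By Lemma~\ref{split}, the result $I'$ is an ideal. Outside the subsystems split by $M$ we have $M'=M$ and $I'=I$. Hence \eqref{unsplit} and~\eqref{both} give $g(M',I)\ge g(M,I')-4c_0|S|$, and \eqref{almost} follows from Lemma~\ref{half}.

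It remains to round $\xi_{M'}$. If $M$ splits $\Psi$, a tope met by the segment agrees with $\xi_{M'}$ on all walls of $\Psi$. If $M$ does not split $\Psi$, then $x$ or $y$ agrees with $\xi_M$ on all but at most $3c_0$ walls of $\Psi$. In this case $M$ and $M'$ differ on at most $c_0|S|$ walls of $\Psi$, by Lemma~\ref{affine}(e). So Theorem~\ref{rounding} applies with $c=(3+|S|)c_0$ and gives a tope $m$ with $d(m,\xi_{M'})\le C$. By \eqref{count} and~\eqref{almost}, the assertion holds with $C_0=C+k/2+8c_0|S|$.
\end{proof}

\section{Centers}\label{sec:centers}

Iterated midpoints give a good center for a set that is covered by few balls of half its diameter. Any other set contains a large, nearly star-shaped subset, and then a vote among the points of the star does even better.

\begin{lemma}\label{star}
There is an integer $N_0$ with the following property. Let $t>0$, and let $\sigma\subseteq W$ consist of at least $N_0$ elements with pairwise distances in $(t/2,t]$. Then some $v\in W$ satisfies
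$$d(z,v)\le\max_{x\in\sigma}d(z,x)-t/8\qquad\text{for all }z\in W.$$
\end{lemma}

\begin{proof}
Put $N=32k+|S|+2$ and $\varepsilon=1/(24kN^4)$. Let $d_i$ count the separating walls of color $i$. Label each pair in $\sigma$ by the vector $(\lfloor d_i/(\varepsilon t)\rfloor)_{i\le k}$. The number of labels is bounded independently of $t$. By Ramsey's theorem, for suitable $N_0$ there are $x_1,\dots,x_N\in\sigma$ all of whose pairs have the same label.

Call a wall \emph{bad} if it has at least two of the $x_a$ on each side. Consider four of these points $p,q,r,s$. Two walls inducing different partitions of them into pairs would cross. So if $n>0$ walls of color $i$ separate $\{p,q\}$ from $\{r,s\}$, then
$$2n=d_i(p,r)+d_i(q,s)-d_i(p,q)-d_i(r,s)\le2\varepsilon t .$$
Thus the number $b$ of bad walls is at most $kN^4\varepsilon t=t/24$.

Next, there is a tope $v$ in every halfspace containing at least $N-1$ of the $x_a$. To see this, note that the roots positive at all $x_a$ cut out one convex subset of $U$, and that only finitely many other halfspaces are involved. Any $|S|+1$ of these finitely many convex sets contain a common region $x_a$. So Helly's theorem and composition give $v$.

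Let $n_a$ be the number of walls \emph{isolating} $x_a$ from the other $N-1$ points, and put $n=\sum_a n_a$. Averaging the inequalities $t/2<d(x_a,x_{a'})\le n_a+n_{a'}+b$ gives $n/N\ge t/4-b/2$.

Fix $z\in W$, and let $n(z)$ count the isolating walls which have $z$ on the side of the isolated point. Two such walls isolating different points would cross. Hence those of one color all isolate the same point, and $n(z)\le kt$.

We now compute $d(z,v)-\frac1N\sum_a d(z,x_a)$ wall by wall. A wall not separating any two $x_a$ contributes $0$, and a bad wall contributes at most $1$. An isolating wall contributes $1/N$ if it is counted in $n(z)$, and $-1/N$ otherwise. The total is at most
$$\frac{2n(z)-n}{N}+b\ \le\ \frac{2kt}{N}-\frac t4+\frac{3b}{2}\ \le\ -\frac t8 .\qedhere$$
\end{proof}

\begin{proposition}\label{center}
There are constants $\theta>0$ and $C_1\ge0$ such that, for every $t>0$ and every non-empty $\sigma\subseteq W$ of diameter at most $t$, some $v\in W$ satisfies
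\begin{itemize}
\item[{\bf (C1)}] $d(z,v)\le\max_{x\in\sigma}d(z,x)+C_1$ for all $z\in W$;
\item[{\bf (C2)}] $d(x,v)\le(1-\theta)t+C_1$ for all $x\in\sigma$.
\end{itemize}
\end{proposition}

\begin{proof}
Choose $j\ge2$ with $2^j\ge N_0$, and put $\theta=2^{-j-1}$ and $C_1=jC_0$. Take a maximal subset of $\sigma$ with pairwise distances greater than $t/2$. If it has at least $N_0$ elements, apply Lemma~\ref{star} to it.

Otherwise, list it with repetitions as $x_1,\dots,x_{2^j}$. Applying Theorem~\ref{midpoint} along a binary tree of depth $j$ gives $v$ with
$$d(z,v)\le2^{-j}\sum_a d(z,x_a)+jC_0\qquad\text{for all }z\in W.$$
This implies (C1). If $z\in\sigma$, then all distances in the sum are at most $t$, and by maximality one of them is at most $t/2$. This implies (C2).
\end{proof}

\section{Rips complexes}\label{sec:rips}

Write $P_t=P_t(W)$. Since distances are integers, it suffices to consider integer $t$. We denote the barycenter of a simplex $\sigma$ by $\widehat\sigma$. Fix an integer $t_*\ge(2C_1+1)/\theta$.

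\begin{lemma}\label{descent}
For $t>t_*$, the identity of $P_t$ is equivariantly homotopic to a map with image in $P_{t-1}$.
\end{lemma}

\begin{proof}
For a simplex $\sigma$ of $P_t$, let $\Cen(\sigma)$ be the set of all $v$ satisfying (C1) and (C2). It is finite and non-empty, and it depends equivariantly on $\sigma$. If $\tau\subseteq\sigma$, $u\in\Cen(\tau)$, and $v\in\Cen(\sigma)$, then (C1) for $u$ and (C2) for $v$ give
$$d(v,u)\le\max_{x\in\tau}d(v,x)+C_1\le(1-\theta)t+2C_1\le t-1 .$$
Hence for every flag $\sigma_0\subset\dots\subset\sigma_j$, the union of the sets $\Cen(\sigma_i)$ is a simplex of $P_{t-1}$. So sending $\widehat\sigma$ to the barycenter of $\Cen(\sigma)$ defines an equivariant map $\rho:P_t\to P_{t-1}$, affine on the simplices of the barycentric subdivision.

Triangulate the prism over each flag by the simplices with vertices
$$(\widehat\sigma_0,0),\dots,(\widehat\sigma_i,0),(\widehat\sigma_i,1),\dots,(\widehat\sigma_j,1)\qquad(0\le i\le j).$$
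Send $(\widehat\sigma,0)$ to $\widehat\sigma$ and $(\widehat\sigma,1)$ to $\rho(\widehat\sigma)$. The images of the displayed vertices lie in the simplex spanned by $\sigma_i\cup\Cen(\sigma_i)\cup\dots\cup\Cen(\sigma_j)$, which has diameter at most $t$ by (C2) and the inequality above. Affine extension gives the required homotopy.
\end{proof}

The last ingredient is the contractible cell complex that a COM carries~\cite[Section 11]{BCK}. Its cells are the faces $\{X\circ Y:Y\in\covectors\}$ for $X\in\covectors$. In our case the tope sets of the faces are the cosets of the finite standard parabolic subgroups. Their order complex $\Sigma$ is thus the Davis complex, which is a classifying space for proper actions~\cite[Chapter 12]{Da}. This means that every finite subgroup has a contractible fixed point set in $\Sigma$, and that every $W$-CW complex with finite stabilizers maps equivariantly to $\Sigma$.

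\begin{proof}[Proof of Theorem~\ref{main}]
The group $W$ acts properly and cocompactly on each $P_t$. Choose an equivariant map $f:P_{t_*}\to\Sigma$. The tope sets of faces have bounded diameter. So for large $t$, sending each vertex of $\Sigma$ to the barycenter of its tope set and extending affinely defines an equivariant map $h:\Sigma\to P_t$.

By cocompactness, there is $t_0\ge t_*$ such that for each $a\in P_{t_*}$ the points $a$ and $hf(a)$ lie in a common simplex of $P_{t_0}$. For $t\ge t_0$, the straight-line homotopy shows that the inclusion $P_{t_*}\to P_t$ is equivariantly homotopic to $hf$.

By repeated use of Lemma~\ref{descent}, the identity of $P_t$ is equivariantly homotopic to a map into $P_{t_*}$. It is therefore equivariantly homotopic to a map factoring through $\Sigma$. Let $F$ be a finite subgroup, possibly trivial. The fixed point set $P_t^F$ is non-empty, since it contains $h(\Sigma^F)$. Its identity map factors up to homotopy through the contractible space $\Sigma^F$. Hence $P_t^F$ is contractible.
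\end{proof}

The standard Cayley graph of a right-angled Artin group is isomorphic to that of a right-angled Coxeter group~\cite{DaJa}. As Rips complexes depend only on the metric, we obtain the following consequence, which contains the case of $\mathbb Z^n$ from~\cite{Vi}. We claim no novelty for low-dimensional cases, where special arguments are available.

\begin{corollary}
The Rips complexes of every finitely generated right-angled Artin group, in its standard word metric, are contractible at all large scales.
\end{corollary}

\section{Concluding remarks}\label{sec:end}

The COM axioms alone do not give (Midpoint) with a constant depending only on the rank. The cycle of length $4n$ is the tope graph of an oriented matroid of rank two. For antipodal $x,y$ and any $m$, the antipode of $m$ violates the inequality by $n$. In our proof, the additional input is the finiteness of $\Lambda$, which forces large non-orthogonal grids of walls to be Euclidean.

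On the other hand, Theorem~\ref{midpoint} extends with the same constant to the gallery metric of any building of type $(W,S)$. Choose $m$ in an apartment containing $x$ and $y$, and apply to $z$ the retraction onto this apartment centered at $m$. The retraction preserves $d(z,m)$ and does not increase $d(z,x)$ or $d(z,y)$. We have no analogue of Lemma~\ref{star} for buildings, but we expect the following.

\begin{conjecture}
For every building of finite rank, the Rips complexes of the set of chambers with the gallery metric are contractible at all large scales.
\end{conjecture}

Finally, our threshold $t_0$ comes from Ramsey's theorem and is very large. It does not improve the known bounds for $\mathbb Z^n$.

\begin{prob}
Can $t_0$ be bounded by a polynomial in $|S|$ and the largest diameter of a finite standard parabolic subgroup?
\end{prob}

\end{document}
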